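\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\mm}{\mathfrak m}
\newcommand{\calG}{\mathcal G}
\newcommand{\calI}{\mathcal I}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation and Assumptions}

\begin{document}
\title{Definability and Finite Undecidability in Algebraically Bounded Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

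\begin{abstract}
We construct a field simultaneously inside a saturated model and inside a field of Hahn series to show that every sentence true in an infinite algebraically bounded field is also true in a field interpreting any prescribed countable structure of finite language. Hence every finitely axiomatized subtheory of such a field is undecidable. We also show that all pseudo classically closed fields, and all algebraic extensions of the field of totally $S$-adic numbers, are algebraically bounded. This settles the case of pseudo $p$-adically closed fields, left open by Tyrrell, and answers a question of Shlapentokh and Videla for these algebraic extensions.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we study what remains of the decidability of a field when only finitely many of its axioms are kept. A structure is called \emph{finitely undecidable} if every sentence true in it has an undecidable set of consequences. Ziegler \cite{Z} proved that algebraically closed, real closed and $p$-adically closed fields have this property. Shlapentokh and Videla \cite{SV} generalized his construction. They asked whether the property holds for the field of totally real numbers, for pseudo real closed (PRC) fields, and for arbitrary subfields of $\bar\Q$.

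The closest earlier work is that of Tyrrell. In \cite{T1} he treats separably closed fields and, in the language of valued fields, wide classes of henselian fields. In \cite{T2} he treats pseudo algebraically closed (PAC) fields and PRC fields, which answers the first two questions. The method of \cite{T2} does not carry over to pseudo $p$-adically closed (P$p$C) fields, and for these he shows only that the ones with small absolute Galois group are not finitely axiomatizable.

Each of these proofs starts from a description of the theory of the field in question. We use no such description. We assume only that the field is \emph{algebraically bounded} in the sense of van den Dries \cite{vdD}, which means that its finite definable sets are uniformly contained in zero sets of polynomials (Definition \ref{def:bounded}). Our main result is the following.

\begin{introthm}\label{A}
Let $K$ be an infinite algebraically bounded field, possibly with additional structure in a finite language. Let $\varphi$ be a sentence true in $K$, and let $\mathcal A$ be a countable structure in a finite language. Then there is a countable field $L$, with structure in the language of $K$, such that $L\models\varphi$ and $\mathcal A$ is interpretable with parameters in the pure field $L$.

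In particular, $K$ is finitely undecidable and its theory is not finitely axiomatizable.
\end{introthm}

The hypothesis is known for all henselian fields of characteristic $0$, for all perfect PAC fields and for the curve-excluding fields of Johnson and Ye (see Section \ref{sec:undec}). We verify it for two further classes. For a finite nonempty set $S$ of places of $\Q$, let $\Q^S$ be the field of totally $S$-adic numbers, that is, the largest Galois extension of $\Q$ in which all places of $S$ split completely.

\begin{introthm}\label{B}
The following fields are algebraically bounded, and therefore finitely undecidable:
\begin{enumerate}
\item all pseudo classically closed fields (Definition \ref{def:pcc}), and in particular all P$p$C fields;
\item all fields $K$ with $\Q^S\subseteq K\subseteq\bar\Q$ for some finite nonempty set $S$ of places of $\Q$.
\end{enumerate}
\end{introthm}

For sentences of low complexity the hypothesis can be replaced by largeness. Recall that $K$ is \emph{large} \cite{Pop} if the rational points of a smooth irreducible $K$-variety are Zariski dense as soon as there is one.

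\begin{introthm}\label{C}
Every $\exists\forall\exists$-sentence of the language of rings which is true in a large field of characteristic $0$ has an undecidable set of consequences.
\end{introthm}

The proof of Theorem \ref{A} can be summarized as follows. As in Ziegler's argument, a single sentence cannot control field extensions of large prime degree $q$. Ziegler exploits this by adjoining some $q$-th roots and omitting others, but a general field may not have the roots he needs. We therefore build a field $L$ with two embeddings,
\[
M\ \hookleftarrow\ L\ \hookrightarrow\ H=k((t^{\Gamma})).
\]
Here $M$ is a saturated elementary extension of $K$, and $k$ is a field of Ziegler's type, which need not embed in $M$.
\begin{enumerate}
\item The first embedding supplies the witnesses required by $\varphi$. Each witness can be taken transcendental or of degree less than $q$, so the second embedding extends to it.
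\item We fix $\pi\in L$ which is a $q$-th power in $M$ but not in $H$. Norm equations for $\sqrt[q]{\pi}$ are always solvable in $M$, so we are free to solve them in $L$ as $H$ dictates. This makes the valuation of $H$ definable in $L$, and then $L$ interprets $k$.
\end{enumerate}
Defining valuations by norm equations goes back to J. Robinson \cite{JR} and Rumely \cite{Ru}.

\begin{remark}
We do not settle the question of \cite{SV} for all subfields of $\bar\Q$. Theorem \ref{A} shows that an infinite field which is not finitely undecidable, algebraic or not, must define a family of finite sets that no finite list of polynomials bounds. Algebraically bounded fields are perfect, so Tyrrell's results on imperfect fields are not covered by ours.
\end{remark}

\section{Technical preliminaries}

In this section we collect the facts needed for the construction. We start with our hypothesis.

\begin{definition}[Algebraic Boundedness]\label{def:bounded}
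A formula $\phi(x,\bar y)$, with $x$ a single variable, is \emph{bounded} in $K$ if there are $P_1,\dots,P_m\in K[X,\bar Y]$ with the following property. Whenever $\bar a$ is a tuple from $K$ and $\phi(K,\bar a)$ is finite, some $P_j(X,\bar a)$ is a nonzero polynomial vanishing on $\phi(K,\bar a)$. We say that $K$ is \emph{algebraically bounded} if every formula is bounded in $K$.
\end{definition}

\begin{lemma}\label{le:witness}
Let $\phi$ be bounded in $K$ by polynomials of degree at most $d$ in $X$. Let $M$ be an $\aleph_1$-saturated elementary extension of $K$, and let $E$ be a countable subfield of $M$ containing the coefficients of these polynomials. If $\bar a$ is a tuple from $E$ and $\phi(M,\bar a)\neq\emptyset$, then $\phi(M,\bar a)$ has an element which is either transcendental over $E$ or of degree at most $d$ over $E$.
\end{lemma}

\begin{proof}
In $K$, a set $\phi(K,\bar a)$ with at most $d$ elements is annihilated by some nonzero $P_j(X,\bar a)$, and a set with more than $d$ elements has more than $n$ elements for every $n$. These statements are first-order, so they hold in $M$. An infinite definable subset of $M$ is uncountable, and so contains an element transcendental over $E$.
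\end{proof}

Next we need a lemma on valuations. Fix a prime $q$. Call an extension of valued fields $(E',v)/(E,v)$ \emph{pure} if $vE\cap q\,vE'=q\,vE$. Pure extensions are closed under composition and under unions of chains.

\begin{lemma}\label{le:pure}
Let $F$ be an algebraically closed field of characteristic different from $q$, let $F\subseteq E\subseteq E'$, and let $v$ be a valuation of $E'$ trivial on $F$. The extension $E'/E$ is pure in each of the following cases:
\begin{enumerate}
\item $[E':E]<q$;
\item $E'=E(\sqrt[q]{b})$, where $b\in E^\times$ and $v(b)\in q\,vE$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case the index $(vE':vE)$ is prime to $q$. In the second case we may assume that $v(b)=0$. If the residue of $b$ is not a $q$-th power, the residue degree is $q$. If it is, then $E'$ lies in the henselization of $E$. Either way $vE'=vE$.
\end{proof}

The following proposition is a variant of the constructions in \cite{Z} and \cite{SV}, and formula \eqref{eq:F} is Ziegler's. We include a proof, which is short because we allow infinite transcendence degree. Graphs are undirected and have no loops.

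\begin{proposition}\label{prop:k}
Let $K_0$ be a countable field, let $q$ be a prime different from its characteristic, and let $\calG$ be a countable graph. There are a countable field $k\supseteq K_0$ and an element $s\in k$ transcendental over $K_0$ such that
\begin{enumerate}
\item $k$ has no proper extension of degree less than $q$;
\item $s$ is not a $q$-th power in $k$;
\item a copy of $\calG$ is definable in $k$ with the parameter $s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take independent variables $c_n$ indexed by the vertices of $\calG$. Let $F$ be the algebraic closure of the field they generate over $K_0$, and put
\[
A=\{0\}\cup\{c_n,\ c_n^3: n\in\calG\}\cup\{c_mc_n: m \text{ is adjacent to } n\}.
\]
The $c_n$ are the nonzero $a\in A$ with $a^3\in A$, and $m$ is adjacent to $n$ exactly when $c_mc_n\in A$. It therefore suffices to find $k\supseteq F(s)$, with $s$ transcendental over $F$, satisfying (1) and
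\begin{align}
F&=\{a\in k:\ \forall b\neq0\ \big((1+b\in k^q\ \wedge\ a^q+b^{-1}\in k^q)\Rightarrow b\in k^q\big)\},\label{eq:F}\\
A&=\{a\in F:\ s-a\notin k^q\}.\label{eq:A}
\end{align}
Here $k^q$ is the set of $q$-th powers in $k$.

We obtain $k$ as the union of a chain of countable fields $k_i$. Each $k_i$ carries a set $V_i$ of valuations trivial on $F$, and each member of $V_i$ has a pure extension in $V_{i+1}$. Thus an element $b\in k_i^\times$ with $v(b)\notin q\,vk_i$ for some $v\in V_i$ is not in $k^q$.

Let $k_0=F(s)(\sqrt[q]{s-c}:c\in F\setminus A)$. For each $a\in A$, put into $V_0$ an extension of the $(s-a)$-adic valuation of $F(s)$. These extensions are pure by Lemma \ref{le:pure}, and this secures \eqref{eq:A}. To pass from $k_i$ to $k_{i+1}$ we perform one of the following tasks.

(a) Given a nonconstant polynomial over $k_i$ of degree less than $q$, adjoin a root. The members of $V_i$ extend purely by Lemma \ref{le:pure}.

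(b) Given $a\in F$ and $b\in k_i^\times$ such that $1+b$ and $a^q+b^{-1}$ are $q$-th powers in $k_i$, adjoin $\sqrt[q]{b}$. Let $v\in V_i$. If $v(b)<0$, then $v(b)=v(1+b)$. If $v(b)>0$, then $v(b)=-v(a^q+b^{-1})$. So $v(b)\in q\,vk_i$ in all cases, and Lemma \ref{le:pure} applies.

(c) Given $a\in k_i\setminus F$, let $b$ be a new variable and put
\[
k_{i+1}=k_i\big(b,\ \sqrt[q]{1+b},\ \sqrt[q]{a^q+b^{-1}}\big).
\]
Give each $v\in V_i$ its Gauss extension to $k_i(b)$. Then $v(1+b)=0$ and $v(a^q+b^{-1})=\min(qv(a),0)$. Since $a$ is transcendental over $F$, there is also a valuation $w$ of $k_i$, trivial on $F$, with $w(a)<0$. Extend it to $k_i(b)$, with value group $wk_i\times\Z$ ordered lexicographically, by setting $w(b)=(0,1)$. Then $w(1+b)=0$ and $w(a^q+b^{-1})=qw(a)$. By Lemma \ref{le:pure}, all these valuations extend purely from $k_i(b)$ to $k_{i+1}$, and we put the extensions into $V_{i+1}$. Because of $w$, we will have $b\notin k^q$.

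There are countably many tasks over each $k_i$, so we can arrange that all of them are eventually performed. Then (a) gives (1), while (b) and (c) give the two inclusions in \eqref{eq:F}.
\end{proof}

Finally we turn to norm equations. Let $E$ be a field of characteristic different from $q$ and let $\pi\in E^\times$. We write $N_\pi(X_0,\dots,X_{q-1})$ for the norm of $\sum X_jT^j$ in the algebra $E[T]/(T^q-\pi)$.

\begin{lemma}\label{le:norm}
Let $c\in E^\times$.
\begin{enumerate}
\item The polynomial $N_\pi-c$ is absolutely irreducible. Hence any two of its zeros of transcendence degree $q-1$ over $E$ generate isomorphic extensions of $E$.
\item Suppose that $E$ is a countable subfield of an uncountable field $M$, and that $\pi=y^q$ with $y\in M$. Then $N_\pi-c$ has a zero in $M$ of transcendence degree $q-1$ over $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over the algebraic closure of $E$, a linear change of variables turns $N_\pi-c$ into $Z_1\cdots Z_q-c$. This proves (1).

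Over $E(y)$ the algebra splits as $E(y)\times B$ with $B$ of dimension $q-1$. In the corresponding coordinates the equation reads $z\cdot N_B(\beta)=c$. Choose the coordinates of $\beta$ in $M$ algebraically independent over $E(y)$ and put $z=c/N_B(\beta)$. Since $y$ is algebraic over $E$, this proves (2).
\end{proof}

\section{Definability Construction}\label{sec:con}

We now construct the field $L$.

\begin{notation}\label{not}
The following data are fixed in this section and the next.
\begin{itemize}
\item $K$ is an infinite field, possibly with additional structure, and $M$ is an $\aleph_1$-saturated elementary extension of $K$.
\item $\Delta$ is a finite set of formulas, each bounded in $K$ by polynomials of degree at most $d$ in $X$.
\item $K_0$ is a countable subfield of $K$ containing the coefficients of these polynomials.
\item $q>d$ is a prime different from the characteristic of $K$.
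\item $\calG$ is a countable graph, and $k$ and $s$ are given by Proposition \ref{prop:k}.
\item $\Gamma$ is the group of rational numbers with denominator prime to $q$.
\item $H=k((t^\Gamma))$ is the field of Hahn series, with valuation $v$ and maximal ideal $\mm$.
\end{itemize}
\end{notation}

\begin{theorem}\label{thm:main}
There is a countable field $L$ with $K_0\subseteq L\subseteq M$ such that
\begin{enumerate}
\item if $\phi\in\Delta$, $\bar a$ is a tuple from $L$ and $\phi(M,\bar a)\ne\emptyset$, then $\phi(M,\bar a)\cap L\neq\emptyset$;
\item $\calG$ is interpretable with parameters in the pure field $L$.
\end{enumerate}
\end{theorem}

We first record what we need to know about $H$.

\begin{lemma}\label{le:H}
Let $E$ be a countable subfield of $H$ containing $s$.
\begin{enumerate}
\item Every nonconstant polynomial over $H$ of degree less than $q$ has a root in $H$.
\item For every $\alpha\in k$, the set $\alpha+\mm$ contains an element transcendental over $E$.
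\item Every nonzero value of $N_s$ over $H$ has valuation in $q\Gamma$.
\item If $c\in E\cap(1+\mm)$, then $N_s-c$ has a zero in $H$ of transcendence degree $q-1$ over $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
A Hahn field is maximal, hence henselian and defectless. So the degree of a finite extension of $H$ is the product of its ramification index $e$ and its residue degree $f$. If this product is less than $q$, then $f=1$ by the choice of $k$, and $e=1$ because $\Gamma$ is divisible by $e$. This proves (1). Part (2) holds because $\mm$ is uncountable.

Since $T^q-s$ is irreducible over $k$, the form $N_s$ has no nontrivial zero over $k$. Therefore $v(N_s(\bar x))=q\min_j v(x_j)$, which proves (3).

For (4), use (2) to choose $x_1,\dots,x_{q-1}\in\mm$ algebraically independent over $E$. The polynomial $N_s(X,x_1,\dots,x_{q-1})-c$ reduces to $X^q-1$, and so has a root by Hensel's Lemma.
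\end{proof}

\begin{construction}
We build countable subfields $E_0\subseteq E_1\subseteq\cdots$ of $M$ together with compatible field embeddings $\iota:E_i\to H$.

Choose $y,\tau\in M$ algebraically independent over $K_0$ and put $\pi=y^q$. Let $E_0=K_0(\pi,\tau)$. Let $\iota$ be the identity on $K_0$, and set
\[
\iota(\pi)=s,\qquad \iota(\tau)=t .
\]
This is an embedding, since $s$ and $t$ are algebraically independent over $K_0$. Suppose that $E_i$ and $\iota:E_i\to H$ have been constructed. There are three cases.

\medskip\noindent
$i=3n$: We are given $\phi\in\Delta$ and a tuple $\bar a$ from $E_i$. If $\phi(M,\bar a)$ is empty, put $E_{i+1}=E_i$. Otherwise choose $b\in\phi(M,\bar a)$ as in Lemma \ref{le:witness} and put $E_{i+1}=E_i(b)$. If $b$ is transcendental over $E_i$, send it to an element of $H$ transcendental over $\iota(E_i)$. If not, its minimal polynomial has degree at most $d<q$. The image of this polynomial has a root in $H$ by Lemma \ref{le:H}(1), and we send $b$ to that root.

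\medskip\noindent
$i=3n+1$: We are given $c\in E_i$ with $\iota(c)\in1+\mm$. By Lemma \ref{le:norm}(2), the polynomial $N_\pi-c$ has a zero $\bar x$ in $M$ of transcendence degree $q-1$ over $E_i$. By Lemma \ref{le:H}(4), the polynomial $N_s-\iota(c)$ has a zero $\bar x'$ in $H$ of transcendence degree $q-1$ over $\iota(E_i)$. Put $E_{i+1}=E_i(\bar x)$ and $\iota(\bar x)=\bar x'$. This defines an embedding by Lemma \ref{le:norm}(1).

\medskip\noindent
$i=3n+2$: We are given $\alpha\in k$. Choose $b\in M$ transcendental over $E_i$ and put $E_{i+1}=E_i(b)$. Using Lemma \ref{le:H}(2), send $b$ to an element of $\alpha+\mm$ transcendental over $\iota(E_i)$.

\medskip
Over each $E_i$ there are countably many data $(\phi,\bar a)$, $c$ and $\alpha$. We arrange that each of them is treated at some stage, and put $L=\bigcup_iE_i$.
\end{construction}

\section{Properties of $L$}

In this section we finish the proof of Theorem \ref{thm:main}. Its first assertion holds by the steps $3n$. For the second, we use $\iota$ to regard $v$ as a valuation of $L$, with valuation ring $O$. Let
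\[
B=\{x\in L:\ \exists z_0,\dots,z_{q-1}\in L\quad N_\pi(z_0,\dots,z_{q-1})=1+\tau x^q\}.
\]

\begin{theorem}
The following statements hold.
\begin{enumerate}
\item $B=\{x\in L: v(x)>-1/q\}$.
\item $O=\{a\in L: aB\subseteq B\}$.
\item The residue field of $O$ is $k$, and $\calG$ is interpretable with parameters in $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $v(x)>-1/q$, then $\iota(1+\tau x^q)\in1+\mm$, and $x\in B$ by the steps $3n+1$. Otherwise $v(x)<-1/q$, because $1/q\notin\Gamma$. In this case $v(1+\tau x^q)=1+qv(x)\notin q\Gamma$, and $x\notin B$ by Lemma \ref{le:H}(3).

(2) If $v(a)\geq0$, then $aB\subseteq B$ by (1). Conversely, suppose that $aB\subseteq B$. Since $1\in B$, every power of $a$ is in $B$. Thus $nv(a)>-1/q$ for all $n\geq1$, and $v(a)\geq0$.

(3) The residue field is contained in $k$, and it equals $k$ by the steps $3n+2$. By (2), the ring $O$ is definable with the parameters $\pi$ and $\tau$. So $L$ interprets $k$, and $k$ defines a copy of $\calG$.
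\end{proof}

\section{Undecidability of Theories}\label{sec:undec}

We now deduce Theorems \ref{A} and \ref{C}. We use two standard facts. Every countable structure in a finite language is interpretable in a countable graph \cite[Section 5.5]{Ho}. If a structure in a finite language interprets $(\N,+,\cdot)$ with parameters, then every subtheory of its theory is undecidable (\cite{TMR}; see also \cite[Section 1]{T1}).

\begin{proof}[Proof of Theorem \ref{A}]
Replace each function or constant symbol outside the language of rings by a relation symbol for its graph, and add to $\varphi$ the statement that these relations are graphs of functions. Every subfield of $M$ is then a substructure.

Write $\varphi$ using only $\neg$, $\wedge$ and $\exists$. Let $\Delta$ be the set of formulas $\phi(x,\bar y)$ such that $\exists x\,\phi$ is a subformula of $\varphi$. Let $\calG$ be a countable graph interpreting $\mathcal A$, and let $L$ be given by Theorem \ref{thm:main}. By induction on subformulas, each subformula of $\varphi$ has the same truth value in $L$ and in $M$ at all tuples from $L$. The step for $\exists$ is Theorem \ref{thm:main}(1). Hence $L\models\varphi$, and the pure field $L$ interprets $\mathcal A$.

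Taking $\mathcal A=(\N,+,\cdot)$, we see that $K$ is finitely undecidable. A complete finitely axiomatized theory is decidable, so the theory of $K$ is not finitely axiomatizable.
\end{proof}

The next lemma is a uniform version of a known property of large fields (compare \cite{Fe} and \cite{JK}).

\begin{lemma}\label{le:large}
In a large field $K$ of characteristic $0$, every existential formula of the language of rings is bounded.
\end{lemma}

\begin{proof}
Such a formula $\phi(x,\bar y)$ defines the image of $W(K)$ under a morphism $W\to\mathbb A^{1+n}$ of finite type. By generic smoothness and noetherian induction, we can partition $W$ into finitely many locally closed subvarieties $W_j$, each of which maps smoothly to a closed subvariety $Z_j$ of $\mathbb A^{1+n}$. Fix finitely many equations for each $Z_j$.

Suppose that $\phi(K,\bar a)$ is finite and that $(b,\bar a)$ is the image of a point of $W_j(K)$. If $Z_j$ contained the line $\mathbb A^1\times\{\bar a\}$, the preimage of this line in $W_j$ would be smooth over it and would have a rational point. By largeness $\phi(K,\bar a)$ would be infinite. So one of the equations of $Z_j$ remains nonzero at $\bar Y=\bar a$, and it vanishes at all such $b$. The products of at most one equation from each $Z_j$ therefore bound $\phi$.
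\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $K$ be large of characteristic $0$ and let $K\models\exists\bar u\,\forall\bar y\,\exists x_1\cdots\exists x_m\,\theta$, with $\theta$ quantifier-free. Put witnesses for $\bar u$ into $K_0$. Let $\Delta$ consist of the formulas $\exists x_{j+1}\cdots\exists x_m\,\theta$ for $1\le j\le m$, with distinguished variable $x_j$. They are bounded by Lemma \ref{le:large}. Apply Theorem \ref{thm:main} to a graph interpreting $(\N,+,\cdot)$. For any value of $\bar y$ in $L$ we can choose $x_1,\dots,x_m$ successively in $L$. So the sentence holds in $L$, and its set of consequences is undecidable.
\end{proof}

Here are some fields to which Theorem \ref{A} applies directly.

\begin{example}
Algebraically closed fields, real closed fields and henselian nontrivially valued fields of characteristic $0$ are algebraically bounded \cite{vdD}. We recover Ziegler's theorem. We also see that every such henselian field is finitely undecidable in the language of rings. In \cite{T1} this is obtained when the valuation is definable.
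\end{example}

\begin{example}
Perfect PAC fields are algebraically bounded \cite{CH}. We recover the perfect case of Tyrrell's theorem on PAC fields.
\end{example}

\begin{example}
The curve-excluding fields of \cite{JY2} are algebraically bounded, hence finitely undecidable. Among them are decidable fields which are not large.
\end{example}

\section{Fields with a Local-Global Principle}

In this section we prove Theorem \ref{B}. The argument is modelled on the embedding lemma for PAC fields \cite[Section 20.2]{FJ}. For PRC and P$p$C fields with small absolute Galois group, model-theoretic algebraic closure was described by Montenegro \cite{Mo}.

\begin{notation}
We change notation as follows.
\begin{itemize}
\item $K$ is a field of characteristic $0$, in the language of rings.
\item A star denotes the ultrapower by a fixed nonprincipal ultrafilter on $\N$. An \emph{internal} set is an ultraproduct of sets. Countably many internal conditions, in countably many variables, can be satisfied together if any finitely many of them can. We refer to this as saturation.
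\item $M=K^*$, $\bar M$ is the algebraic closure of $M$ in $\bar K^*$, and $G=\Gal(\bar M/M)$.
\item A \emph{small field} is the algebraic closure in $\bar M$ of a countable subfield of $M$. Small fields are stable under $G$.
\end{itemize}
\end{notation}

\begin{lemma}\label{le:crit}
Let $\calI$ be a set of $G$-equivariant isomorphisms between small fields which contains the identity maps and is closed under inverses. Assume the following.
\begin{quote}
$(*)$ If $f\in\calI$ has domain $C$, if $b\in M\setminus C$, and if $Z\subseteq M$ is finite, then $f$ extends to some $g\in\calI$, defined on the algebraic closure $D$ of $C(b)$, with $g(b)\notin Z$.
\end{quote}
Then $K$ is algebraically bounded.
\end{lemma}

\begin{proof}
An equivariant isomorphism $C\to C'$ maps $C\cap M$ onto $C'\cap M$. By $(*)$ these restrictions form a back-and-forth system on $M$, so they are elementary. Applying $(*)$ to identity maps, we see that an element transcendental over a finite tuple $\bar a$ lies in no finite set definable over $\bar a$. By saturation the same holds in every field elementarily equivalent to $K$. In other words, $K$ is very slim in the sense of \cite{JK}.

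Johnson and Ye \cite{JY1} proved that a very slim field eliminates the quantifier ``there exist infinitely many''. So the statement ``$\phi(M,\bar y)$ is finite and contains $x$'' is a formula, and it implies that $x$ is algebraic over $\Q(\bar y)$. By compactness, finitely many polynomials $P(X,\bar Y)$ witness this. The products of subsets of this finite set bound $\phi$.
\end{proof}

We next express the extension problem in $(*)$ in terms of rational points. Let $f,C,b,D$ be as in $(*)$. Since $D$ is countable and the orbits of $G$ are finite, $D$ is the union of an increasing sequence of finitely generated, smooth, $G$-stable $C$-algebras $R$ containing $b$.

For each such $R$, the ring $R\otimes_{C,f}\bar M$ is a domain, because $C$ is algebraically closed. As $f$ is equivariant, $G$ acts on this ring diagonally, with open stabilizers. By Galois descent,
\[
V_R=\operatorname{Spec}\,(R\otimes_{C,f}\bar M)^G
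\]
is a smooth, geometrically irreducible affine variety over $M$. If $P$ is a field containing $M$, with algebraic closure $\bar P\supseteq\bar M$, then
\begin{equation}\label{eq:points}
V_R(P)=\{\text{homomorphisms } g:R\to\bar P \text{ extending } f \text{ and commuting with } \Gal(\bar P/P)\}.
\end{equation}
In particular, a compatible family of points of the sets $V_R(M)$ is a $G$-equivariant embedding $D\to\bar M$ extending $f$. Its image is again a small field. The condition $g(b)\notin Z$ defines a nonempty open subvariety of $V_R$, since $b$ is transcendental over $C$.

\begin{definition}[Pseudo Classically Closed Fields]\label{def:pcc}
The field $K$ is \emph{pseudo classically closed} if there is a finite set $\mathcal F$ of local fields of characteristic $0$ with the following property. A smooth geometrically irreducible $K$-variety has a $K$-point provided it has a point in every extension of $K$ elementarily equivalent to a member of $\mathcal F$.
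\end{definition}

PRC fields have this property with $\mathcal F=\{\R\}$, and P$p$C fields have it with $\mathcal F=\{\Q_p\}$.

\begin{proof}[Proof of Theorem \ref{B}(1)]
Smoothness and geometric irreducibility are constructible conditions in families. So by {\L}o\'s's Theorem $M$ has the property of Definition \ref{def:pcc} for affine varieties, with the same $\mathcal F$. Let $\calI$ consist of all equivariant isomorphisms between small fields. We verify $(*)$.

Let $P\supseteq M$ be elementarily equivalent to a member of $\mathcal F$. Every relatively algebraically closed subfield of $P$ is an elementary subfield (this is classical for $\R$ and $\C$; see \cite{PR} for the $p$-adic case). Since $P$ has only finitely many extensions of each degree, it follows that $\bar P=P\bar\Q$. Therefore $\Gal(\bar P/P)$ restricts isomorphically onto $\Gal(C/C\cap P)$. By descent,
\[
R=(R\cap P)\otimes_{C\cap P}C,
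\]
and $R\cap P$ is finitely generated over $C\cap P$. As $C\cap P$ is an elementary subfield of $P$, there is a homomorphism $R\cap P\to C\cap P$ over $C\cap P$. It extends to a $C$-homomorphism $R\to C$ commuting with $\Gal(\bar P/P)$. Composing with $f$ gives a point of $V_R(P)$, by \eqref{eq:points}.

The field $P$ is large, so the open subvariety defined by $g(b)\notin Z$ also has a $P$-point. This holds for every $P$, so that subvariety has an $M$-point. By saturation these points can be chosen compatibly as $R$ increases. This proves $(*)$, and Lemma \ref{le:crit} applies.
\end{proof}

From now on $\Q^S\subseteq K\subseteq\bar\Q$. The local fields of $K$ may now be arbitrary algebraic extensions of $\Q_p$, so the argument above is not available. We use instead isomorphisms which are infinitely close to the identity.

Let $\Sigma$ be the compact space of all embeddings $w:\bar\Q\to\bar\Q_p$ with $p\in S$, where $\Q_\infty=\R$. Put $K_w=w(K)\Q_p$. We use the following theorem of Moret-Bailly \cite[Th\'eor\`eme 1.3]{MB}. If $X$ is a smooth geometrically irreducible variety over $\Q$ and $U_p\subseteq X(\Q_p)$ is a nonempty open set for each $p\in S$, then some point of $X(\Q^S)$ is sent into $U_p$ by every embedding $\Q^S\to\Q_p$, for every $p\in S$.

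\begin{lemma}\label{le:approx}
Let $V$ be a smooth geometrically irreducible affine $K$-variety, let $e_1,\dots,e_m$ be regular functions on $V$, and let $\varepsilon>0$. Suppose that for every $w\in\Sigma$ there is a point of $V(K_w)$ at which all $|e_j|<\varepsilon$. Then the points $x\in V(K)$ with $|w(e_j(x))|<\varepsilon$ for all $j$ and all $w\in\Sigma$ are Zariski dense.
\end{lemma}

\begin{proof}
Nonempty open subsets of $V(K_w)$ are Zariski dense. So the hypothesis passes to dense affine open subvarieties, and it suffices to find one point.

For each $w$ there is a number field $K_1\subseteq K$, over which $V$ and the $e_j$ are defined, such that the given local point is rational over $w(K_1)\Q_p$. This point serves for every $w'$ that agrees with $w$ on $K_1$. By compactness of $\Sigma$, one field $K_1$ works for all $w$.

Let $X$ be the Weil restriction of $V$ from $K_1$ to $\Q$. The inequalities $|e_j|<\varepsilon$ define a nonempty open subset $U_p$ of $X(\Q_p)=\prod_{\mathfrak p\mid p}V(K_{1,\mathfrak p})$. Moret-Bailly's theorem gives a point of $X(\Q^S)=V(K_1\otimes\Q^S)$. Its image in $V(K_1\Q^S)\subseteq V(K)$ is as required.
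\end{proof}

In a valued field with maximal ideal $\mm$, write $x\approx x'$ if $x'\in x(1+\mm)$. Call an embedding $f$ of a subfield \emph{near} if $f(x)\approx x$ for all $x$ in its domain. A henselian field $P$ of residue characteristic $0$ eliminates field quantifiers relative to the sort $\mathrm{RV}(P)=P^\times/(1+\mm)$ (see \cite{Ba} and \cite{Fl}). It follows that
\begin{equation}\label{eq:qe}
\text{a near embedding of a subfield of $P$ into $P$ is elementary over $\mathrm{RV}(P)$.}
\end{equation}

\begin{lemma}\label{le:near}
Let $\Omega$ be an algebraically closed valued field of residue characteristic $0$, and let $E\subseteq\Omega$ be a subfield. Every near embedding $E\to\Omega$ has a unique near extension to the algebraic closure $\bar E$.
\end{lemma}

\begin{proof}
Elementary maps extend to algebraic closures, so existence follows from \eqref{eq:qe}. Two near extensions differ by some $\sigma\in\Gal(\bar E/E)$ with $\sigma x\approx x$ for all $x$. Suppose that $x$ has an orbit of length $n>1$ under $\sigma$, and put $z=x-\frac1n\sum_{j<n}\sigma^jx$. Then $z\neq0$ and $\sum_{j<n}\sigma^jz=0$. But $\sum_{j<n}\sigma^jz/z\in n+\mm$, a contradiction.
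\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Each $w\in\Sigma^*$, represented by a sequence $(w_n)$, embeds $\bar M$ into $\bar\Q_p^{\,*}$ for some $p\in S$. Give $\bar\Q_p^{\,*}$ the valuation whose ring consists of the elements of absolute value bounded by a standard integer. Its maximal ideal consists of the infinitesimals, and its residue characteristic is $0$.

The ultraproduct $P_w$ of the fields $K_{w_n}$ contains $w(M)$ and is henselian for this valuation. Indeed, for finite $p$ the valuation is a coarsening of a henselian one. For $p=\infty$ the field $P_w$ is algebraically closed, or real closed with a convex valuation ring.

Let $\calI$ be the set of equivariant isomorphisms $f$ between small fields such that $w(f(x))\approx w(x)$ for all $x$ and all $w\in\Sigma^*$. It contains the identity maps and is closed under inverses. We verify $(*)$.

Fix $R$ and a finite $G$-stable set $T\subseteq R\setminus\{0\}$. For $x\in T$, the element $x\otimes x^{-1}-1$ of $R\otimes_{C,f}\bar M$ takes the value $g(x)/x-1$ at a point $g$. These elements are permuted by $G$. Hence their elementary symmetric functions $e_1,\dots,e_m$ are regular functions on $V_R$ defined over $M$. In any valued extension,
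\begin{equation}\label{eq:sym}
g(x)\approx x\ \text{ for all } x\in T\quad\Longleftrightarrow\quad e_1(g),\dots,e_m(g)\in\mm .
\end{equation}

We claim that for every $w\in\Sigma^*$ some point of $V_R(P_w)$ satisfies these conditions. Identify $\bar M$ with its image under $w$, write $P=P_w$, and put $C_0=C\cap M$. The restriction of $f$ to $C_0$ is a near embedding into $P$. By \eqref{eq:qe} it extends to a near embedding $g$ of $C_0(b)$ into an elementary extension $P'$ of the valued field $P$.

By Lemma \ref{le:near}, $g$ extends to a near embedding $D\to\bar P'$. By the uniqueness in that lemma, $g$ agrees with $f$ on $C$. Every $\sigma\in\Gal(\bar P'/P')$ preserves the valuation, as $P'$ is henselian. So $\sigma^{-1}g\sigma$ is near and agrees with $g$ on $C_0(b)$, and by uniqueness it equals $g$. By \eqref{eq:points}, $g$ gives a point of $V_R(P')$, and by \eqref{eq:sym} all $e_j$ lie in the maximal ideal there. Since $P'$ is an elementary extension of $P$, the claim follows.

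Now apply Lemma \ref{le:approx} and {\L}o\'s's Theorem. For every standard $\varepsilon>0$ there is a point $g\in V_R(M)$ with
\[
g(b)\notin Z\qquad\text{and}\qquad |w(e_j(g))|<\varepsilon\ \text{ for all $j$ and all } w\in\Sigma^*.
\]
These conditions are internal, so by saturation one point satisfies them for all standard $\varepsilon$. By \eqref{eq:sym}, this point has $w(g(x))\approx w(x)$ for all $x\in T$ and all $w$. It therefore also satisfies the conditions attached to any smaller $R$ and $T$. By saturation again, the points can be chosen compatibly as $R$ and $T$ increase to $D$ and $D\setminus\{0\}$. The resulting embedding of $D$ belongs to $\calI$. This proves $(*)$, and Lemma \ref{le:crit} completes the proof.
\end{proof}

\section{Some Open Questions}

Our construction needs a bound on the degrees of the witnesses it adjoins. The following questions concern cases where we have no such bound.
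\begin{enumerate}
\item Is every subfield of $\bar\Q$ finitely undecidable? This is the last question of \cite{SV}. In particular, is there a decidable subfield of $\bar\Q$ which is not algebraically bounded?
\item Is $\mathbb F_p((t))$ finitely undecidable?
\item Is the real exponential field finitely undecidable?
\end{enumerate}

\end{document}
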